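\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oS}{\overline{S}}
\newcommand{\uS}{\underline{S}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rlim}{\operatorname{lim\,inf_{\star}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fully nonlinear transmission problems with singular interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

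\begin{document}

\begin{abstract}
We study fully nonlinear transmission problems whose interface is an arbitrary real algebraic hypersurface, so that any number of phases may meet at edges, vertices, cusps, or points of tangency.
For nonlinear conditions of Neumann type with any contrast, and for slightly oblique ones, we prove a Harnack inequality and a H\"older estimate that depend on the interface only through its degree.
For Isaacs operators with piecewise Lipschitz coefficients, we then prove the comparison principle, together with existence, uniqueness, and stability for the Dirichlet problem.
No convexity is assumed. Both the Harnack inequality and uniqueness fail if the obliqueness is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A composite medium is rarely made of two pieces glued along a smooth surface.
Grains meet three at a time, inclusions have corners, and fibers touch.
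For equations in divergence form, none of this affects the foundations of the theory.
Whatever the shape of the phases, the energy method gives a unique solution, and the De Giorgi--Nash theorem makes it H\"older continuous.

\medskip

Non-variational problems are different.
A condition on the jump of the gradient acts as a drift concentrated on the interface, which the Krylov--Safonov theory does not cover.
The viscosity theory of De Silva--Ferrari--Salsa~\cite{DFS1,DFS2}, Soria-Carro--Stinga~\cite{SS}, and Erneta~\cite{E1,E2} handles this with barriers and regularizations adapted to one smooth interface.
These tools break down where several interfaces meet, and the gradient of a solution may be unbounded there.

\medskip

In this paper we prove non-variational counterparts of both basic facts, H\"older continuity and well-posedness, for every partition into semialgebraic phases.

\subsection{Main results}

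Let $n\ge2$ and let $p\not\equiv0$ be a squarefree real polynomial of degree at most $N$. We set
\[
Z=\{p=0\},\qquad \Sigma=\{p=0,\ \nabla p=0\},\qquad \Gamma=Z\setminus\Sigma,\qquad \nu=\nabla p/|\nabla p|.
\]
We work in an open set $\mathcal O\subset\R^n$.
The components of $\mathcal O\setminus Z$ are the \emph{phases}, those of $\mathcal O\cap\Gamma$ are the \emph{faces}, and the points of $\Sigma$ are \emph{junctions}.
On $\Gamma$ we write $\partial u=(u_\nu^+,u_\nu^-,\nabla'u)$ for the two one-sided derivatives in the direction $\nu$ and the tangential gradient. Here $\nu$ points into the $+$ side.
Our problem is
\begin{equation}\label{eq:main}
\begin{cases}
F(D^2u,x)=0&\text{ in the phases},\\
G(\partial u,x)=0&\text{ on the faces}.
\end{cases}
\end{equation}
Any semialgebraic partition fits this setting: one takes $p$ vanishing on the boundaries of all its pieces, and imposes $u_\nu^+=u_\nu^-$ on the superfluous faces.

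\medskip

Fix $\Lambda\ge1$, $\mu\ge0$, and $K\ge0$. Let $\M^\pm$ be the Pucci operators with constants $\Lambda^{-1}$ and $\Lambda$. For $\xi=(a,b,\eta)\in\R\times\R\times\R^n$ we define, following~\cite{E1},
\[
\T^-(\xi)=\Lambda^{-1}(a_++b_-)-\Lambda(a_-+b_+)-\mu|\eta|,\qquad \T^+(\xi)=-\T^-(-\xi).
\]
We always assume that $|F(0,x)|\le K$, $|G(0,x)|\le K$, and
\begin{equation}\label{eq:ell}
\begin{split}
\M^-(M-M')&\le F(M,x)-F(M',x)\le\M^+(M-M'),\\
\T^-(\xi-\xi')&\le G(\xi,x)-G(\xi',x)\le\T^+(\xi-\xi').
\end{split}
\end{equation}
Conditions of \emph{Neumann type}, such as $\sigma^+u^+_\nu-\sigma^-u^-_\nu=g$, are those with $\mu=0$.
We call a constant \emph{universal} when it is determined by $n$, $N$, and $\Lambda$.

\medskip

No equation is imposed at the junctions. We only exclude one kind of behavior there.
A function $w$ has a \emph{spike} at $x_0$ if, for some $C$,
\begin{equation}\label{eq:spike}
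w(x)\ge w(x_0)-C|x-x_0|\ \text{ near }x_0\qquad\text{and}\qquad
\lim_{r\downarrow0}\frac{\med(w,B_r(x_0))-w(x_0)}{r}=+\infty,
\end{equation}
where $\med$ is the median. The model is $|x|^{1/2}$ at the origin.
A viscosity solution is a continuous function $u$ that solves~\eqref{eq:main} in the usual sense away from $\Sigma$, and such that neither $u$ nor $-u$ has a spike on $\Sigma$ (see Definition~\ref{def:visc}).

\medskip

Our first result requires no regularity of the operators in $x$.

\begin{thm}[Harnack inequality and H\"older estimate]\label{thm:harnack}
There are universal constants $\mu_0>0$, $0<\alpha<1$, and $C$ with the following property.
If $\mu\le\mu_0$ and $u\in C(B_1)$ is a viscosity solution to~\eqref{eq:main} in $B_1$, then
\[
\|u\|_{C^\alpha(\overline B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+K\big).
\]
If moreover $u\ge0$, then $\sup_{B_{1/2}}u\le C\big(\inf_{B_{1/2}}u+K\big)$.
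\end{thm}

The constants do not depend on the curvature of the faces, on the angles between them, or on how close they come to each other.

\begin{rem}
The gradient need not be bounded, even for the Laplacian on a checkerboard~\cite{K}.
The dependence on $N$ is also necessary.
Take $N$ parallel hyperplanes spaced $2^{-N/2}$ apart, with $u_\nu^+=2u_\nu^-$ on the first half of them and $2u_\nu^+=u_\nu^-$ on the rest.
One-dimensional solutions then stay bounded and develop a jump as $N\to\infty$.
\end{rem}

The proof uses no barrier adapted to the actual interface.
A polynomial looks homogeneous at all but boundedly many scales around a given point.
On a cone, the distance to the subspace of invariant directions has zero normal derivative on every face, and a suitable power of it, less than one, is a subsolution.
By induction on the order of vanishing, this forces the median of a nontrivial nonnegative supersolution to decay more slowly than $r$. Hence it can vanish only at a spike.
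Sheets of the interface may collapse onto one another in the limit, so we run the induction on the product of $p$ with its discriminants.

\medskip

For uniqueness we add two hypotheses. First, for $x$ and $y$ in the same phase, or in the same face,
\begin{equation}\label{H1}\tag{H1}
|F(M,x)-F(M,y)|\le K|x-y|(1+\|M\|),\qquad |G(\xi,x)-G(\xi,y)|\le K|x-y|(1+|\xi|).
\end{equation}
Second, there are $F_0$ and $G_0$, positively homogeneous of degree one in $M$ and in $\xi$, such that
\begin{equation}\label{H2}\tag{H2}
|F-F_0|\le K,\qquad |G-G_0|\le K.
\end{equation}
Both hold for uniformly elliptic Isaacs operators
\[
F=\inf_i\sup_j\big[\tr(A_{ij}(x)M)-f_{ij}(x)\big],\qquad
G=\inf_i\sup_j\big[\gamma_{ij}(x)\cdot\xi-g_{ij}(x)\big]
\]
whose data are uniformly bounded and uniformly Lipschitz on each phase and face.
The operators on different phases and faces need not be related.

We call a bounded open set $\Omega$, with $\overline\Omega\subset\mathcal O$, \emph{admissible} if there is $\kappa>0$ such that $|B_r(x)\setminus\overline\Omega|\ge\kappa|B_r|$ for all $x\in\partial\Omega$ and $r\le1$.
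Lipschitz domains are admissible, however their boundary meets $Z$.

\begin{thm}[Comparison principle and well-posedness]\label{thm:comp}
There is a universal $\mu_0>0$ with the following property.
Assume $\mu\le\mu_0$, \eqref{H1}, and~\eqref{H2}, and let $\Omega$ be admissible.

If $u\in USC(\overline\Omega)$ is a viscosity subsolution and $v\in LSC(\overline\Omega)$ is a viscosity supersolution to~\eqref{eq:main} in $\Omega$, with $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.

For each $\phi\in C(\partial\Omega)$ there is exactly one viscosity solution $u\in C(\overline\Omega)$ with $u=\phi$ on $\partial\Omega$.
It is differentiable from both sides at each point of $\Gamma\cap\Omega$, and $G(\partial u,x)=0$ holds there pointwise.
\end{thm}

\begin{rem}
The bound on $\mu$ cannot be removed from either theorem. For $n=2$ and $p=x_1x_2$, the function $u=|x_1|+|x_2|$ is a Lipschitz solution to
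\[
\Delta u=0,\qquad u_\nu^+-u_\nu^--2\,\frac{x}{|x|}\cdot\nabla'u=0 .
\]
It violates the Harnack inequality, and it agrees with the solution $1$ on the boundary of $\{u<1\}$.

Some condition at the junctions is needed as well.
If $Z$ is a cone and $\Lambda^2=2(n-1)$, then both $|x|^{1/2}$ and $1$ satisfy $\M^-(D^2u)=0$ and $u_\nu^+=u_\nu^-$ away from the origin.

We do not know whether~\eqref{H2} is necessary.
\end{rem}

The heart of the proof is to show that the difference $h=v-u$ of two solutions has no spikes.
We have no test function with which to double variables across a junction.
A direct blow-up is not enough either, since $h$ may be much smaller than $u$ and $v$ and disappear in the limit.
We therefore normalize $h$ and $v$ separately.
By~\eqref{H2}, the limits $h_\infty+sv_\infty$ are extremal supersolutions away from a subspace, for \emph{every} $s\ge0$.
A Liouville theorem for such pairs then gives a contradiction.

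\medskip

Our last result shows that the condition on spikes is the one selected by regularization.

\begin{thm}[Stability]\label{thm:stab}
In the setting of Theorem~\ref{thm:comp}, let $p_k\to p$ be squarefree polynomials of degree at most $N$.
Let $\{F_k,G_k\}$ be operators for the interfaces $\{p_k=0\}$ that satisfy~\eqref{eq:ell} and $|F_k(0,x)|,|G_k(0,x)|\le K$.
Assume that $F_k(M,x_k)\to F(M,x)$ whenever $x_k\to x\notin Z$, and that $G_k(\xi,x_k)\to G(\xi,x)$ whenever $\Gamma_k\ni x_k\to x\in\Gamma$.

Then any viscosity solutions $u_k\in C(\overline\Omega)$ to these problems with $u_k=\phi$ on $\partial\Omega$ converge uniformly to $u$.
\end{thm}

For instance, we may round off all the junctions by taking $p_k=p-\vep_k$, and choose the operators freely in shrinking neighborhoods of $\Sigma$.

\subsection{References and state of the art}

In the variational theory, the singularities caused by intersecting interfaces were described by Kellogg~\cite{K}.
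Li--Vogelius~\cite{LV} and Li--Nirenberg~\cite{LN} proved gradient bounds independent of the distance between smooth inclusions.
Theorem~\ref{thm:harnack} is uniform in the same spirit, at the level of regularity that junctions allow.

\medskip

For fully nonlinear equations, linear Neumann conditions were treated in~\cite{DFS1,DFS2} on a flat interface, and in~\cite{SS} on a curved one; see also~\cite{HT}.
Erneta introduced nonlinear oblique conditions.
For a flat interface and any $\mu$, he proved well-posedness for constant coefficients~\cite{E1}, as well as H\"older and piecewise $C^{1,\alpha}$ estimates~\cite{E2}.
Comparison for variable coefficients is left open in~\cite{E1}.
All these works concern two phases separated by one regular hypersurface.
The constant-coefficient estimate of~\cite{E2} is our starting point on the faces.

\medskip

The closest results on junctions are linear and probabilistic.
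Bass--Pardoux~\cite{BP} proved uniqueness for diffusions whose diffusion matrix is constant on the cells of a polyhedral partition, with no gradient jumps.
Uniqueness fails for general measurable coefficients, by an example of Nadirashvili~\cite{N}.
Isolated discontinuities were treated by Cerutti--Escauriaza--Fabes~\cite{CEF}, following an idea of Caffarelli.
Obliquely reflected Brownian motion in wedges and orthants was analyzed in~\cite{VW,TW}.
The principle of measuring solutions against a positive solution that vanishes on the singular set comes from this literature.
For nonlinear oblique boundary problems in corners, Dupuis--Ishii~\cite{DI} and Ishii--Kumagai~\cite{IK} construct doubling test functions under structural conditions on the boundary operators.
We know of no earlier Harnack inequality or comparison principle for fully nonlinear transmission problems with junctions.

\medskip

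We borrow several devices.
Counting the scales at which a function is far from homogeneous is familiar from quantitative stratification~\cite{CNV}.
Lemma~\ref{lem:stack} uses perturbed test functions in the manner of Evans~\cite{Ev}.
Lemma~\ref{lem:bulk} is an argument of Ishii--Lions~\cite{IL}, and Lemma~\ref{lem:almost} adapts the almost positivity lemma of De Silva--Savin~\cite{DS}.

\subsection{Notation}

We write $t_\pm=\max\{\pm t,0\}$, and $|E|$ for Lebesgue measure. The median of $w$ in a ball $B$ is
\[
\med(w,B)=\sup\big\{t:\ |\{w\ge t\}\cap B|\ge|B|/2\big\}.
\]
The semicontinuous envelopes of $u$ are $u_\star$ and $u^\star$.
The lower relaxed limit $\rlim w_k$ at $x$ is the infimum of $\liminf_k w_k(x_k)$ over all sequences $x_k\to x$.
We only use it for sequences that are locally uniformly bounded below.
Throughout,
\[
\Lambda'=\Lambda^{2N},\qquad \mu'=N\Lambda'\mu,\qquad K'=N\Lambda'K .
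\]
We always assume $\mu\le1$. Saying that $\mu$ is \emph{small} means that it is below a positive universal constant.

\subsection{Outline}
Section~\ref{sec:frame} contains the definitions and the results we quote.
Section~\ref{sec:collapse} describes limits of algebraic interfaces.
We prove Theorem~\ref{thm:harnack} in Section~\ref{sec:harnack}.
Section~\ref{sec:away} treats differences of solutions away from the junctions.
Section~\ref{sec:liouville} proves the Liouville theorem, which we apply at the junctions in Section~\ref{sec:junction}.
Theorems~\ref{thm:comp} and~\ref{thm:stab} are proved in Section~\ref{sec:perron}.

\section{Framework and basic tools}\label{sec:frame}

A \emph{test function} at $x_0\notin Z$ is a $C^2$ function near $x_0$.
At $x_0\in\Gamma$, it is a continuous function that is $C^2$ up to $\Gamma$ from each side.

\begin{defn}[Viscosity solution]\label{def:visc}
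A lower semicontinuous function $w$ is a \emph{viscosity supersolution} to~\eqref{eq:main} if the following conditions hold at each point $x_0$:
\begin{itemize}
\item if $x_0\notin Z$, then $F(D^2\varphi(x_0),x_0)\le0$ for every test function $\varphi$ touching $w$ from below at $x_0$;
\item if $x_0\in\Gamma$, then $G(\partial\varphi(x_0),x_0)\le0$ for every such $\varphi$;
\item if $x_0\in\Sigma$, then $w$ has no spike at $x_0$.
\end{itemize}
For a \emph{subsolution} $u$, which is upper semicontinuous, we touch from above, reverse the inequalities, and ask that $-u$ have no spikes on $\Sigma$.
A \emph{solution} is both.
\end{defn}

We write $w\in\oS(\Lambda,\mu,K)$ if $w$ is a supersolution to
\begin{equation}\label{eq:ineq}
\M^-(D^2w)\le K\ \text{ in the phases},\qquad \T^-(\partial w)\le K\ \text{ on the faces}.
\end{equation}
In this class we allow the value $+\infty$, and impose nothing where it is taken.
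We set $\uS=-\oS$ and $S=\uS\cap\oS$.
By~\eqref{eq:ell}, supersolutions to~\eqref{eq:main} belong to $\oS(\Lambda,\mu,K)$, and so do constants.

\begin{rem}\label{rem:basic}
We will use the following facts without comment.
\begin{itemize}
\item If $w\le\widetilde w$ near $x_0$, with equality at $x_0$, and $\widetilde w$ satisfies the supersolution condition at $x_0$, then so does $w$. In particular, $\oS$ is closed under minima.
\item If $w\in\oS(\Lambda,\mu,K)$, $r\le1$, and $t>0$, then $w(x_0+r\,\cdot)/t\in\oS(\Lambda,\mu,Kr/t)$ for the rescaled interface.
\item Reversing $\nu$ replaces $G(a,b,\eta,x)$ by $G(-b,-a,\eta,x)$. This preserves all our hypotheses.
\item Adding a Lipschitz function neither creates nor destroys a spike.
\end{itemize}
\end{rem}

Inside a phase we use the classical theory. Besides the strong maximum principle, the Hopf lemma, and the Krylov--Safonov Harnack inequality, we need the following facts.

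\begin{thm}[Theorems 4.8 and 8.3 in \cite{CC}, and \cite{CKLS}]\label{thm:classical}
Suppose that there is no interface.
\begin{enumerate}
\item[(a)] If $w\ge0$, $\M^-(D^2w)\le K$ in $B_2$, and $|\{w\ge1\}\cap B_1|\ge\theta>0$, then $\inf_{B_1}w+K\ge c(n,\Lambda,\theta)>0$.
\item[(b)] Under~\eqref{eq:ell} and~\eqref{H1}, solutions to $F(D^2u,x)=0$ are locally Lipschitz, and the Dirichlet problem in a ball has a solution for every continuous boundary datum.
\end{enumerate}
\end{thm}

Part (a) extends to lower semicontinuous $w$ by inf-convolution.
On the faces we rely on the next result, which is the case of~\cite[Theorem 1.3]{E2} with interpolation parameter equal to one.

\begin{thm}[Piecewise $C^{1,\overline\alpha}$ regularity for constant coefficients -- Erneta~\cite{E2}]\label{thm:E}
Let $Z=\{x_n=0\}$. Let $F$ and $G$ satisfy~\eqref{eq:ell} with $K=0$, and be independent of $x$ on each half-space and on $Z$.
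If $u\in C(B_1)$ is a viscosity solution with $|u|\le1$, then its $C^{1,\overline\alpha}$ norms on the two halves of $\overline B_{1/2}$ are at most $C_0$, and $G(\partial u)=0$ holds classically.
The constants $\overline\alpha\in(0,1)$ and $C_0$ depend only on $n$ and $\Lambda$ (recall that $\mu\le1$).
\end{thm}

\section{Collapsing interfaces}\label{sec:collapse}

When polynomials converge, several sheets of their zero sets may merge, and junctions may become invisible in the limit.
We first study the merging of disjoint sheets. Then we show that nothing else happens outside a set of codimension two.

\begin{defn}
We say that $Z_k\to Z$ \emph{regularly} in an open set $U$ if each point of $U$ has a neighborhood where, for large $k$, one of the following holds:
\begin{itemize}
\item $Z$ and $Z_k$ are empty;
\item in suitable orthonormal coordinates, $Z$ is a smooth graph $\{x_n=g(x')\}$, and $Z_k$ consists of at most $N$ (possibly zero) smooth graphs $g_k^1<\dots<g_k^l$, all converging to $g$ in $C^2$.
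\end{itemize}
\end{defn}

By ellipticity, the equation $G(a,b,\eta,x)=0$ can be solved as $a=T(b,\eta,x)$. We call $T$ the \emph{law} of $G$.

\begin{lem}[Composition of laws]\label{lem:stack}
Let $Z_k\to Z$ regularly near $x_0\in Z$, with a fixed number $l$ of graphs, all oriented upward.
Suppose that $\M^-(D^2w_k)\le K$ off $Z_k$, and that $G_k^i(\partial w_k,x)\le0$ on the $i$-th graph.
Here the $G_k^i$ satisfy~\eqref{eq:ell}, and $G_k^i(\xi,x_k)\to G^i(\xi)$ whenever $x_k\to x_0$.
Let $T^i$ be the law of $G^i$, and let $T(\cdot,\eta)=T^l(\cdot,\eta)\circ\dots\circ T^1(\cdot,\eta)$.

If a test function $\varphi$ touches $w=\rlim w_k$ from below at $x_0$, and $\partial\varphi(x_0)=(a,b,\eta)$, then $a\le T(b,\eta)$.
\end{lem}

\begin{proof}
Suppose that $a>T(b,\eta)$. By continuity, there are numbers $s_0,\dots,s_l$ with
\[
s_0>b,\qquad s_i>T^i(s_{i-1},\eta)\quad(1\le i\le l),\qquad s_l<a.
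\]
Let $\zeta=c\,(x_n-g(x'))$ and $\zeta_k^i=c\,(x_n-g^i_k(x'))$, where $c>0$ is such that $\nabla\zeta(x_0)=\nu$.
Take $\psi\in C^2$ with $\psi=\varphi$ on $Z$ and $\nabla\psi(x_0)=\eta$.
Then $\varphi-\psi=a\zeta_+-b\zeta_-+o(|\zeta|)$ as $x\to x_0$. Hence, for any $L$, the function
\begin{equation}\label{eq:strict}
\widetilde\varphi=\psi-|x-x_0|^2+L\zeta^2+s_0\zeta+(s_l-s_0)\zeta_+
\end{equation}
touches $w$ strictly from below at $x_0$. It is the uniform limit of
\[
\varphi_k=\psi-|x-x_0|^2+L\zeta^2+s_0\zeta+\sum_{i=1}^l(s_i-s_{i-1})(\zeta_k^i)_+ .
\]
Fix $L$ so large that $\M^-(D^2\varphi_k)>K$ off $Z_k$, in a neighborhood of $x_0$ independent of $k$.
Along a subsequence, $w_k-\varphi_k$ has local minima at points $x_k\to x_0$ with $w_k(x_k)\to w(x_0)$.
These points must lie on $Z_k$, and we may assume that they all lie on the $i$-th graph.
Since $\partial\varphi_k(x_k)\to(s_i,s_{i-1},\eta)$, we obtain $G^i(s_i,s_{i-1},\eta)\le0$. This contradicts the choice of $s_i$.
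\end{proof}

Each law has slopes in $[\Lambda^{-2},\Lambda^2]$ with respect to $b$, is $\Lambda\mu$-Lipschitz in $\eta$, and satisfies $|T^i(0,0)|\le\Lambda|G^i(0)|$.
Therefore the operator $a-T(b,\eta)$ satisfies~\eqref{eq:ell} with constants $\Lambda'$ and $\mu'$.
Taking $G_k^i=\T^--K$, and passing to suitable subsequences at each point, we conclude that under regular convergence
\begin{equation}\label{eq:limitineq}
\text{if the $w_k$ satisfy~\eqref{eq:ineq}, then $\rlim w_k$ satisfies~\eqref{eq:ineq} with constants $\Lambda',\mu',K'$.}
\end{equation}

\begin{lem}[Propagation of positivity]\label{lem:prop}
Let $Z_k\to Z$ regularly in a bounded connected open set $U$.
Suppose that $w_k$ satisfies~\eqref{eq:ineq} with $K=K_k\to0$, that $w_k\ge-o(1)$, and that $|\{w_k\ge1\}\cap U|\ge\theta>0$.
Then $\rlim w_k>0$ in $U$.
\end{lem}

\begin{proof}
Otherwise, we pass to a subsequence along which $w_k(x_k)\to0$ for some $x_k\to x_0\in U$.
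We may also assume that a fixed amount of the measure of $\{w_k\ge1\}$ lies in one ball $B$, whose double is compactly contained in $U\setminus Z$.
The relaxed limit $w\ge0$ of this subsequence vanishes at $x_0$, and it is positive in $B$ by Theorem~\ref{thm:classical}(a).
By~\eqref{eq:limitineq}, it satisfies~\eqref{eq:ineq} with constants $\Lambda',\mu',0$.

To reach a contradiction, we show that the closed set $\{w=0\}$ is open.
Off $Z$ this is the strong maximum principle.
Near a zero $x_1\in Z$, the function $w$ is either positive or identically zero on each side.
If it were positive on, say, the upper side, the Hopf lemma would give $w\ge c\,(x_n-g(x'))_+$ near $x_1$.
This test function violates the transmission inequality.
So $w$ vanishes on both sides, and also on $Z$ by lower semicontinuity.
\end{proof}

\begin{cor}\label{cor:auto}
Suppose that $Z$ is empty or a smooth hypersurface near $x_0$, and that $w$ satisfies~\eqref{eq:ineq} there.
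Then $w$ has no spike at $x_0$.
\end{cor}

\begin{proof}
If it had one, we could choose $r_k\to0$ and $t_k\to\infty$ such that $w_k=(w(x_0+r_k\,\cdot)-w(x_0))/(t_kr_k)$ is at least $1$ on half of $B_1$.
Since $w_k\ge-C/t_k$ and $w_k(0)=0$, this contradicts Lemma~\ref{lem:prop}.
\end{proof}

Next we attach to $p$ some data that remember the junctions under limits.

\begin{defn}
Consider a tuple $P=(p,\Delta_1,\dots,\Delta_n)$ of nonzero real polynomials, each taken up to a constant factor, where $\deg p\le N$, $\deg\Delta_i\le N^2$, and $\Delta_i$ does not depend on $x_i$. Here $p$ need not be squarefree. Let
\[
E_i=\{z\in\C^n:\ \Delta_i(z)=0,\ \text{ or }\ p\equiv0\text{ on }z+\C e_i\}.
\]
We call $P$ a \emph{configuration} if, for each $i$ and near each zero $z\notin E_i$ of $p$, the complex zero set of $p$ is a holomorphic graph in the direction $e_i$. We then set
\[
Z=\{p=0\}\cap\R^n,\qquad J=Z\cap E_1\cap\dots\cap E_n,\qquad q=p\,\Delta_1\cdots\Delta_n .
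\]
The \emph{order} of a point $x$, written $\ord_xq$, is the order of vanishing of $q$ at $x$. It is at most $\overline N=N+nN^2$.
\end{defn}

Translates and dilates of configurations are configurations.
Each $E_i\cap\R^n$ is a proper algebraic set invariant along $e_i$.
A piece of hypersurface inside $J$ would thus be tangent to every $e_i$ at a generic point, which is impossible.
Hence $\dim J\le n-2$, and $J$ does not disconnect any ball.
The set $Z\setminus J$ is a smooth hypersurface. It is oriented by the gradient of the squarefree part of $p$, which does not vanish where the complex zero set is smooth.

\medskip

Every squarefree $p$ belongs to a configuration.
If $p$ depends on $x_i$, let $\Delta_i$ be the resultant of $p$ and $p_{x_i}$ with respect to $x_i$.
It is nonzero, and it vanishes at all common zeros of $p$ and $p_{x_i}$.
Otherwise, let $\Delta_i=1$. With this choice, $\Sigma\subset J$.

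From now until Section~\ref{sec:perron} we work on configurations, and use Definition~\ref{def:visc} with $J$ in place of $\Sigma$.
By Corollary~\ref{cor:auto}, a supersolution in the original sense is also one in this sense.

\begin{lem}[Compactness]\label{lem:compact}
Every sequence of configurations $P_k$, normalized so that each polynomial has norm one, has a subsequence converging to a configuration $P$.
Along it, $Z_k\to Z$ regularly in $\R^n\setminus J$, and each compact subset of $\R^n\setminus J$ is disjoint from $J_k$ for large $k$.
\end{lem}

\begin{proof}
Let $P$ be a limiting tuple, and let $z\notin E_n$ be a complex zero of $p$. The other indices are treated alike.
Choose a closed disc $\overline D$ around $z_n$ that contains no other zero of $p(z',\cdot)$.
Then choose a closed ball $\overline D'$ around $z'$ such that $p\ne0$ on $\overline D'\times\partial D$ and $\Delta_n\ne0$ on $\overline D'$.
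These last two properties also hold for $P_k$ when $k$ is large.

The projection of $\{p_k=0\}\cap(D'\times D)$ to $D'$ is then a proper local homeomorphism, hence a covering.
Since $D'$ is simply connected, this set consists of at most $N$ disjoint holomorphic graphs over $D'$.
They form a normal family. Any limit graph lies in $\{p=0\}$, and so passes through $z$.
The difference of two distinct sheets has no zeros, so by Hurwitz's theorem their limits coincide.
By Rouch\'e's theorem, every zero of $p$ in $D'\times D$ is a limit of zeros of $p_k$.
Thus $\{p=0\}\cap(D'\times D)$ is a single holomorphic graph, and all the sheets converge to it locally, with all derivatives.
In particular, $P$ is a configuration.

If $z$ is real, complex conjugation permutes the sheets.
A sheet that it fixes restricts to a real graph.
Any other sheet is disjoint from its conjugate, and so has no real points.
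This gives regular convergence near $z$, and $J_k$ does not meet $D'\times D$. Near points off $Z$ both claims are clear.
\end{proof}

As $r\downarrow0$, the configurations $P(x_0+r\,\cdot)$ converge to the \emph{tangent configuration} at $x_0$, formed by the lowest order homogeneous parts. Its polynomial $q$ is homogeneous of degree $\ord_{x_0}q$.

\begin{lem}[Cones]\label{lem:cone}
Suppose that $q$ is homogeneous of degree $m$, and let $V=\{e\in\R^n:\ q(\cdot+e)=q\}$ be its \emph{spine}.
Then $Z$ and $J$ are cones invariant along the subspace $V$, and $\ord_xq<m$ for $x\notin V$.
If $J\ne\emptyset$, then $\dim V\le n-2$.
\end{lem}

\begin{proof}
The factors of $q$ are homogeneous and invariant along $V$, which gives the first claim.
If $\ord_xq=m$, then $q(x+\cdot)$ equals its part of degree $m$, which is $q$. So $x\in V$.

Finally, suppose that $\dim V\ge n-1$ and $Z\neq\emptyset$. Then $V$ is a hyperplane and $p$ is a multiple of a power of its defining linear form.
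Choose $e_i\notin V$. Being invariant along $V$ and $e_i$, the polynomial $\Delta_i$ is constant. Hence $E_i=\emptyset$ and $J=\emptyset$.
\end{proof}

\section{Harnack inequality and H\"older estimate}\label{sec:harnack}

For the induction, we let $\oS_m(\Lambda,\mu,K)$ be the class of functions that satisfy~\eqref{eq:ineq} off $J$ and have no spikes at points of order less than $m$. Thus $\oS_{\overline N+1}=\oS$.

Write $q(x_0+\cdot)=\sum_jq_j$ as a sum of homogeneous parts, and let $A_j(r)=\|q_j\|_{L^\infty(B_r)}$.
We say that $q$ has \emph{index at most $m$} in $B_r(x_0)$ if
\[
\max_{j>m}A_j(r)<\max_{j\le m}A_j(r).
\]
This condition is open in $(q,x_0)$ and passes to smaller radii. It holds for small $r$ when $\ord_{x_0}q\le m$.

For $0<\sigma<1$, we call the radius $r$ \emph{$\sigma$-conical} if there is $j$ such that $A_i(r)\le\sigma A_j(r)$ for all $i\ne j$.
At any other radius, two nonzero terms have ratio in $(\sigma,1/\sigma)$. Since $A_j(r)=r^jA_j(1)$,
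\begin{equation}\label{eq:count}
\{\log r:\ r\text{ is not $\sigma$-conical}\}\ \text{ is covered by $\overline N^2$ intervals of length $2\log(1/\sigma)$.}
\end{equation}

The next proposition is the main estimate of the paper. We set
\[
\beta_0=1-\frac1{2\Lambda'^2}\qquad\text{and}\qquad\beta=1-\frac1{4\Lambda'^2}.
\]

\begin{prop}[Slow decay]\label{prop:slow}
For each $0\le m\le\overline N$ there is a universal $\delta_m>0$ with the following property.
Let $\mu\le\delta_m$, let $q$ have index at most $m$ in $B_1$, and let $w\in\oS_m(\Lambda,\mu,\delta_m)$ in $B_1$. If
\[
w\ge-\delta_m|x|\qquad\text{and}\qquad|\{w\ge1\}\cap B_1|\ge|B_1|/4,
\]
then $\med(w,B_r)\ge\delta_m r^\beta$ for all $0<r\le1$.
\end{prop}

We first derive three consequences, which are also needed in the induction.

\begin{lem}\label{lem:cons}
Assume that Proposition~\ref{prop:slow} holds for $m$.
Let $\mu\le\delta_m$, $P_k\to P$, and $\ord_{x_0}q\le m$. All functions below are defined in a fixed neighborhood of $x_0$.
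\begin{enumerate}
\item[(a)] Let $w_k\in\oS_m(\Lambda,\mu,K)$ on $P_k$, and let $w\le\liminf_k w_k$ have a spike at $x_0$.
Suppose that $x_k\to x_0$, $w_k(x_k)\to w(x_0)$, and $w_k\ge w_k(x_k)-C|x-x_k|$.
Then $w_k$ has a spike at $x_k$ for large $k$.
\item[(b)] If $w_k\in\oS_{m+1}(\Lambda,\mu,K)$ on $P_k$, then $\rlim w_k$ has no spike at $x_0$.
\item[(c)] If $w\in\oS_{m+1}(\Lambda,\mu,0)$ on $P$ has a finite local minimum at $x_0$, then it is constant near $x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a small $r$ such that $q$ has index at most $m$ in $B_r(x_0)$ and $\med(w,B_r(x_0))>w(x_0)+t$, where $t=(C+K+1)r/\delta_m$.
For large $k$, the polynomial $q_k$ of $P_k$ has index at most $m$ in $B_r(x_k)$.
By Fatou's lemma, $w_k\ge w_k(x_k)+t$ on a quarter of this ball.
We apply the proposition to $(w_k(x_k+r\,\cdot)-w_k(x_k))/t$. Since $\beta<1$, we obtain~\eqref{eq:spike}.

(b) Suppose that $w=\rlim w_k$ has a spike at $x_0$.
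Then $w+C|x-x_0|$ has a strict local minimum there for large $C$.
Along a subsequence, the minimum points $x_k$ of $w_k+C|x-x_0|$ in a small closed ball satisfy the hypotheses of (a).
So $w_k$ has a spike at $x_k$. This is impossible, because $x_k$ has order at most $m$ in $P_k$ for large $k$.

(c) We may assume that $w(x_0)=0$ and $w\ge0$ in a ball $B=B_r(x_0)$ where $q$ has index at most $m$.
If $\med(w,B)>0$, the proposition produces a spike at $x_0$.
Hence $w$ vanishes on half of $B$.
Lemma~\ref{lem:prop}, applied to a constant sequence in $B\setminus J$, now shows that $w=0$ almost everywhere in $B$.
By lower semicontinuity, $w\equiv0$ in $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
We argue by induction on $m$, for all values of $\Lambda$ at once.
Let us call $w$ \emph{$K$-normalized} if $w\in\oS_m(\Lambda,\mu,K)$ in $B_1$, $w\ge-K|x|$, and $w\ge1$ on a quarter of $B_1$.

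\medskip\noindent\textbf{Step 1: conical radii.}
We claim that there is a universal $\sigma\in(0,1/2)$ with the following property.
Suppose that $\mu\le\sigma$, that $q$ has index at most $m$ in $B_1$, that the radius $1$ is $\sigma$-conical, and that $w$ is $\sigma$-normalized.
Then $\med(w,B_\tau)\ge\tau^\beta$ for some $\tau\in[\sigma,1/2]$.

If not, take counterexamples $P_k$, $w_k$ with $\sigma=1/k$.
We may assume that $P_k\to P$, where $q$ is homogeneous of degree at most $m$. Let $V$ be its spine.
The function $w=\rlim w_k$ is nonnegative, and it is positive in $B_1\setminus J$ by Lemma~\ref{lem:prop}.
It suffices to show that, for some $\tau\le1/2$,
\begin{equation}\label{eq:goal}
w>\tau^\beta\quad\text{on three quarters of }B_\tau.
\end{equation}
Indeed, Fatou's lemma then gives $\med(w_k,B_\tau)\ge\tau^\beta$ for large $k$, a contradiction.

If $J=\emptyset$, then $w$ has a positive lower bound on $\overline B_{1/2}$ and~\eqref{eq:goal} is clear. This covers the case $m=0$.

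Otherwise, $m\ge1$ and $\dim V\le n-2$.
By~\eqref{eq:limitineq} and Lemma~\ref{lem:cons}(b) for $m-1$, we have $w\in\oS_m(\Lambda',0,0)$.
All points off $V$ have order less than $m$. Hence Lemma~\ref{lem:cons}(c), for $m-1$ and $\Lambda'$, shows that $w>0$ in $B_1\setminus V$.

Write $x=(y,z)\in V\times V^\perp$, and consider
\[
\psi=|z|^{\beta_0}-|y|^2\qquad\text{in}\qquad Q=\{|y|<1/2,\ 0<|z|<\rho\}.
\]
Since $\dim V^\perp\ge2$, the Pucci operator with constant $\Lambda'$ satisfies
\[
\M^-(D^2\psi)\ge\beta_0\Big(\frac1{\Lambda'}-\Lambda'(1-\beta_0)\Big)|z|^{\beta_0-2}-2n\Lambda'
=\frac{\beta_0}{2\Lambda'}|z|^{\beta_0-2}-2n\Lambda'.
\]
We fix $\rho$ so small that this is positive in $Q$ and $\rho^{\beta_0}\le1/4$.
As $Z$ is a cone invariant along $V$, the vector $\nabla\psi$ is tangent to every face.
Therefore $w-c\psi\in\oS_m(\Lambda',0,0)$ in $Q$ for each $c>0$.
For small $c$ we have $w\ge c\psi$ on $\partial Q$, because $\psi\le0$ on all of $\partial Q$ except the part where $|z|=\rho$.

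If $w-c\psi$ had a negative minimum, it would be constant in an open set by Lemma~\ref{lem:cons}(c).
This is incompatible with $\M^-(D^2w)\le0<\M^-(D^2\psi)$. So $w\ge c\psi$ in $Q$.
For small $\tau$, it follows that $w\ge c'\tau^{\beta_0}$ on three quarters of $B_\tau$.
Since $\beta_0<\beta$, this proves~\eqref{eq:goal}.

\medskip\noindent\textbf{Step 2: arbitrary radii.}
There is a universal $c\in(0,\sigma]$ such that every $c$-normalized $w$, on any configuration, satisfies $\med(w,B_\tau)\ge c$ for all $\tau\in[\sigma,1]$.

Indeed, take counterexamples with $c=1/k$ and $P_k\to P$.
Choose a compact set $E\subset B_1\setminus J$ with $|B_1\setminus E|<|B_\sigma|/2$.
By Lemma~\ref{lem:prop}, the $w_k$ have a common positive lower bound on $E$ for large $k$, which is a contradiction.

\medskip\noindent\textbf{Step 3: iteration.}
By~\eqref{eq:count}, a sequence of radii with $r_{j+1}\le r_j/2$ contains at most a universal number $L$ of terms that are not $\sigma$-conical. Set $\delta_m=c^{L+2}$.
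We construct such a sequence, with $r_0=1$ and $r_{j+1}\ge\sigma r_j$, satisfying
\[
\med(w,B_{r_j})\ge t_j:=c^{1+l_j}r_j^\beta .
\]
Here $l_j\le L$ counts the radii among $r_0,\dots,r_{j-1}$ that are not $\sigma$-conical.

The case $j=0$ is Step~2. Given $r_j$, the function $w(r_j\,\cdot)/t_j$ is $c$-normalized, since $\delta_mr_j/t_j\le c$.
If $r_j$ is $\sigma$-conical, we take $r_{j+1}=\tau r_j$ with $\tau$ from Step~1.
If not, we take $r_{j+1}=r_j/2$ and use Step~2.

Finally, for $r_{j+1}\le r\le r_j$, Step~2 gives $\med(w,B_r)\ge ct_j\ge\delta_mr^\beta$.
\end{proof}

From now on $\mu$ is small, so that $\mu\le\delta_m$ for all $m$.
Combining~\eqref{eq:limitineq} with Lemma~\ref{lem:cons}(b), we obtain, for $P_k\to P$ and any $m\le\overline N+1$,
\begin{equation}\label{eq:stable}
w_k\in\oS_m(\Lambda,\mu,K)\quad\Longrightarrow\quad\rlim w_k\in\oS_m(\Lambda',\mu',K').
\end{equation}

\begin{lem}[Growth lemma]\label{lem:growth}
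Let $\mu$ be small. For each $\theta>0$ there is $c=c(n,N,\Lambda,\theta)\in(0,1)$ with the following property.
If $w\in\oS(\Lambda,\mu,K)$ is nonnegative in $B_r$, with $r\le1$, and $|\{w\ge t\}\cap B_r|\ge\theta|B_r|$, then
\[
w\ge ct-Kr\quad\text{ in }B_{3r/4}.
\]
When $K=0$, the radius $r$ is arbitrary.
\end{lem}

\begin{proof}
By scaling, it suffices to show that $w\ge c$ in $B_{3/4}$ when $r=t=1$ and $K\le c$.
Take counterexamples with $c=1/k$ and $P_k\to P$.
By~\eqref{eq:stable}, the nonnegative function $w=\rlim w_k$ belongs to $\oS(\Lambda',\mu',0)$, and it vanishes at a point of $\overline B_{3/4}$.
If $\mu$ is small, Lemma~\ref{lem:cons}(c) applies with constants $\Lambda'$ and $\mu'$, so $w$ vanishes in an open set.
But $w>0$ in $B_1\setminus J$ by Lemma~\ref{lem:prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
We prove the estimates for all $u\in S(\Lambda,\mu,K)$, on any configuration.
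In a ball $B_r(x)$, one of the functions $u-\inf u$ and $\sup u-u$ is at least $\frac12\osc u$ on half of the ball.
Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:osc}
\osc_{B_{r/2}(x)}u\le(1-c/2)\osc_{B_r(x)}u+Kr,
\end{equation}
and the H\"older estimate follows by iteration.

For the Harnack inequality, Lemma~\ref{lem:growth} gives the measure estimate in~\cite[Lemma 4.5]{CC} for our class.
The rest of the proof in~\cite[Section 4.2]{CC} uses only that estimate, together with the invariance of the class under translations, dilations, and affine changes of $u$.
Since our constants are the same for all configurations, it applies unchanged.
\end{proof}

\begin{rem}\label{rem:ae}
The proof of~\eqref{eq:osc} only needs $u$ to be bounded, with $u_\star\in\oS$, $u^\star\in\uS$, and $u_\star=u^\star$ almost everywhere.
Any such $u$ is therefore continuous.
\end{rem}

\section{Differences of solutions I: away from the junctions}\label{sec:away}

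In this section the operators satisfy~\eqref{H1}, and $\mu$ is small.
We begin with a standard perturbation of Theorem~\ref{thm:E}.

\begin{lem}\label{lem:diff}
A solution $u$ to~\eqref{eq:main} is differentiable from both sides at each point $x_0$ of a face, and $G(\partial u(x_0),x_0)=0$.
\end{lem}

\begin{proof}
We may assume that $x_0=0$ and $u(0)=0$, and that the face is $\{\zeta=0\}$, where $\zeta=x_n-g(x')$ and $\nabla g(0)=0$.
For $\xi=(a,b,\eta)$ with $\eta\perp e_n$, let $\ell_\xi=\eta\cdot x+a\zeta_+-b\zeta_-$.
Then $\|D^2\ell_\xi\|\le C|\xi|$ off the face, and $|\partial\ell_\xi(x)-\xi|\le C|\xi||x|$ on it.

Let $\gamma=\overline\alpha/2$, and fix $\tau<1/2$ with $C_0\tau^{1+\overline\alpha}\le\frac12\tau^{1+\gamma}$.
We claim that there are $r_0>0$ and $C_1$ with the following property. If $r\le r_0$, $E\ge1$, $|\xi|\le2E$, and
\begin{equation}\label{eq:flat}
G(\xi,0)=0,\qquad\|u-\ell_\xi\|_{L^\infty(B_r)}\le Er^{1+\gamma},
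\end{equation}
then~\eqref{eq:flat} holds at the radius $\tau r$ for some $\xi'$ with $|\xi'-\xi|\le C_1Er^\gamma$.

To see this, consider any sequence of such data with $r\to0$.
The functions $\widetilde u=(u-\ell_\xi)(r\,\cdot)/(Er^{1+\gamma})$ solve problems with operators
\[
\widetilde F(M,x)=\frac{r^{1-\gamma}}{E}F\big(Er^{\gamma-1}M+D^2\ell_\xi(rx),rx\big),\qquad
\widetilde G(\omega,x)=\frac{G\big(\partial\ell_\xi(rx)+Er^\gamma\omega,rx\big)}{Er^\gamma}.
\]
These satisfy~\eqref{eq:ell}.
By~\eqref{H1}, their values at zero are $O(r^{1-\gamma})$. For bounded arguments, so are their oscillations in $x$ on each side and on the face.
By Theorem~\ref{thm:harnack} and Lemma~\ref{lem:stack} with $l=1$, a subsequence of the $\widetilde u$ converges locally uniformly to a solution $\overline u$ of a problem as in Theorem~\ref{thm:E}.
Let $\overline\xi=\partial\overline u(0)$.
Changing its first entry by $o(1)$, we can arrange that $\xi'=\xi+Er^\gamma(\overline\xi+o(1))$ satisfies $G(\xi',0)=0$.
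By the choice of $\tau$, this $\xi'$ has the required properties far along the subsequence. The claim follows.

Decrease $r_0$ so that $C_1\sum_{j\ge0}(\tau^jr_0)^\gamma\le1$.
Choose $\xi_0$ with $G(\xi_0,0)=0$, and then $E\ge1+|\xi_0|$ so large that~\eqref{eq:flat} holds at $r_0$.
Iterating the claim gives a limit $\xi$ with $G(\xi,0)=0$ and $u=\ell_\xi+O(|x|^{1+\gamma})$.
\end{proof}

\begin{lem}\label{lem:bulk}
In an open subset of a phase, let $F_1$ and $F_2$ satisfy~\eqref{eq:ell}, \eqref{H1}, and $|F_1-F_2|\le K_1$.
If $u$ is a subsolution for $F_1$ and $v$ is a solution for $F_2$, then $\M^-(D^2(v-u))\le K_1$.
\end{lem}

\begin{proof}
Let a paraboloid $\varphi$ touch $v-u$ strictly from below.
Near the contact point, let $(x,y)$ maximize $u(x)+\varphi(x)-v(y)-|x-y|^2/(2\vep)$.
Since $v$ is locally Lipschitz, $|x-y|\le C\vep$.
By~\cite[Theorem 3.2]{CIL}, there are matrices $X$ and $Y$ with $\|X\|\le3/\vep$ such that
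\[
F_1(X-D^2\varphi,x)\ge0\ge F_2(Y,y),\qquad Xe'\cdot e'-Ye\cdot e\le\frac3\vep|e'-e|^2\quad\text{for all }e,e'\in\R^n.
\]
Taking $e'=e+\vep Xe/6$ gives $\vep|Xe|^2\le6(Y-X)e\cdot e$. Hence $X\le Y$ and $\vep\|X\|^2\le6\tr(Y-X)$. It follows that
\[
\begin{split}
\M^-(D^2\varphi)&\le K_1+C\vep(1+\|X\|)-\Lambda^{-1}\tr(Y-X)\\
&\le K_1+\vep\Big(C+C\|X\|-\frac{\|X\|^2}{6\Lambda}\Big)\le K_1+C'\vep .
\end{split}
\]
We conclude by letting $\vep\downarrow0$.
\end{proof}

\begin{cor}\label{cor:away}
Let $u$ and $v$ solve two problems on the same configuration, whose operators differ by at most $K_1$.
Then $v-u\in\oS_0(\Lambda,\mu,K_1)$.
\end{cor}

\begin{proof}
In the phases, this is Lemma~\ref{lem:bulk}.
Let $\varphi$ touch $v-u$ from below at a point of a face, and let $(a,b,\eta)=\partial v-\partial u$ there.
Then $\varphi^+_\nu\le a$, $\varphi_\nu^-\ge b$, and $\nabla'\varphi=\eta$.
By Lemma~\ref{lem:diff} and~\eqref{eq:ell}, we get $\T^-(\partial\varphi)\le\T^-(a,b,\eta)\le K_1$.
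\end{proof}

\section{A Liouville theorem for pairs}\label{sec:liouville}

In this section the configuration is arbitrary, $\mu$ is small, and we abbreviate $\oS=\oS(\Lambda,\mu,0)$ and $S=S(\Lambda,\mu,0)$.
We fix a subspace $V$ with $\dim V\le n-2$, and let $d$ be the distance to $V$.

The sets $B_1\cap\{d\ge\tau\}$ are connected, and they exhaust $B_1$ up to a null set.
Applying Lemma~\ref{lem:growth} along chains of balls, we find that every nonnegative $w\in\oS$ in $B_{2R}\setminus V$ satisfies
\begin{equation}\label{eq:chain}
|\{w\ge t\}\cap B_R|\ge\theta|B_R|\quad\Longrightarrow\quad w\ge ct\ \text{ in }B_R\cap\{d\ge\tau R\},
\end{equation}
where $c=c(n,N,\Lambda,\theta,\tau)>0$.

\begin{lem}[Almost positivity -- cf.~\cite{DS}]\label{lem:almost}
There are universal constants $\tau$ and $A$ with the following property.
Let $w\in\oS$ in $B_1\setminus V$, with $\liminf w\ge0$ at each point of $V\cap B_1$.
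If $w\ge-1$ in $B_1\setminus V$ and $w\ge A$ in $B_1\cap\{d\ge\tau/2\}$, then $w\ge0$ in $B_{1/2}\setminus V$.
\end{lem}

\begin{proof}
For $y\in V$, consider the property
\[
\Pi(r,t):\qquad w\ge-t\ \text{ in }B_r(y)\setminus V,\qquad w\ge At\ \text{ in }B_r(y)\cap\{d\ge\tau r\}.
\]
We show that $\Pi(r,t)$ implies $\Pi(r/2,t/A)$. By scaling, let $y=0$ and $r=t=1$. We take $\tau\le1/4$.

Let $x\in B_{1/2}$ with $\tau/2\le d(x)\le\tau$. Move $x$ directly away from $V$ to a point $\overline x$ with $d(\overline x)=\tau$.
The ball $B_\tau(\overline x)$ lies in $B_1\setminus V$, and $w\ge A$ on half of it.
Lemma~\ref{lem:growth} gives $w(x)+1\ge c_1A$, with $c_1$ independent of $\tau$.
We choose $A=2/c_1$, so that $w(x)\ge1$ as required.

Next, the function $\min\{w,0\}$, extended by zero on $V$, belongs to $\oS$ in all of $B_1$.
It vanishes on a fraction at least $4^{-n}$ of each ball of radius $2\tau$ contained in $B_1$.
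By Lemma~\ref{lem:growth},
\[
\sup_{B_{\rho-2\tau}}w_-\le(1-c_2)\sup_{B_\rho}w_-\qquad\text{for }2\tau<\rho\le1,
\]
with $c_2$ independent of $\tau$. For small $\tau$, iteration gives $w_-\le1/A$ in $B_{1/2}$. This proves the implication.

The hypotheses give $\Pi(1/2,1)$ at every $y\in V\cap B_{1/2}$.
Given $x\in B_{1/2}\setminus V$, let $y$ be its projection on $V$, and iterate until $r/2\le d(x)<r$. We obtain $w(x)>0$.
\end{proof}

\begin{prop}\label{prop:pair}
There is a universal $\vep_0>0$ with the following property.
Let $v\in S$ in $\R^n$, with $v(0)=0$ and $v\ge0$ on $V$.
Let $h\colon\R^n\setminus V\to[0,\infty]$ be finite on a set of positive measure, and suppose that
\[
h+sv\in\oS\quad\text{in }\R^n\setminus V\quad\text{for all }s\ge0 .
\]
Assume that, for some $C$ and all $R\ge1$, the quantity $U(R)=\sup_{B_R}|v|$ satisfies
\[
U(R)\le CR\qquad\text{and}\qquad U(R)\le CR^{\vep_0}\med(h,B_R).
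\]
Then $v\equiv0$.
\end{prop}

\begin{proof}
Suppose that $U(R_0)>0$ for some $R_0\ge1$. Let $R_j=8^jR_0$ and
\[
s_j=\sup\{s\ge0:\ h+sv\ge0\text{ in }B_{R_j}\setminus V\}.
\]
This sequence is nonincreasing.
By~\eqref{eq:chain}, $h$ is finite almost everywhere.
By Lemma~\ref{lem:cons}(c), $v$ is negative somewhere in $B_{R_0}$. Hence $s_0<\infty$.

\medskip\noindent\textbf{Step 1.}
Suppose that $h+sv\ge0$ in $B_{2R}\setminus V$, and that $h+sv\ge t$ on a fraction $\theta$ of $B_R$, where $R\ge R_0$. We claim that
\begin{equation}\label{eq:improve}
h+(s+s')v\ge0\quad\text{in }B_{R/2}\setminus V,\qquad\text{where }s'=c(\theta)\,t/U(R).
\end{equation}
Indeed, \eqref{eq:chain} gives $h+sv\ge ct$ in $B_R\cap\{d\ge\tau R/2\}$.
Take $s'=ct/((A+1)U(R))$.
Then $w=(h+(s+s')v)/(s'U(R))$ is at least $A$ in that set, and at least $-1$ in $B_R\setminus V$.
Moreover, $\liminf w\ge0$ on $V$, because $h\ge0$ and $v\ge0$ on $V$.
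Lemma~\ref{lem:almost} proves~\eqref{eq:improve}.

In particular, taking $s=0$ and $R=2R_l$ and using the bound on the median, we obtain
\begin{equation}\label{eq:start}
s_l\ge c\,8^{-\vep_0l},\qquad\text{with }c>0\text{ independent of }l.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Call $j$ \emph{good} if $U(R_{j+1})\le64\,U(R_j)$.
For a good $j$, let $R=4R_j$ and $H=\sup_{B_{R/2}}v$.
Since $v(0)=0$, the Harnack inequality for $H-v$ gives $U(R_j)\le CH$, and so $U(2R)\le CH$, with $C$ universal.
By the H\"older estimate, $v\ge H/2\ge cU(R)$ on a universal fraction of $B_R$.
On that set, $h+s_{j+1}v\ge cs_{j+1}U(R)$.
Now~\eqref{eq:improve} yields
\[
s_j\ge(1+c_3)s_{j+1},\qquad\text{with }c_3>0\text{ universal}.
\]

Since $U(R_l)\le C8^l$, at least $l/2-C$ of the indices $0,\dots,l-1$ are good.
Together with~\eqref{eq:start}, this gives $s_0\ge c\,(1+c_3)^{l/2}8^{-\vep_0l}$ for all $l$.
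If $8^{2\vep_0}<1+c_3$, this contradicts $s_0<\infty$.
\end{proof}

\section{Differences of solutions II: at the junctions}\label{sec:junction}

All problems in this section satisfy~\eqref{H1} and~\eqref{H2}.
Note that $F_0(M,x)=\lim_{t\to\infty}F(tM,x)/t$, and likewise for $G_0$. So the homogeneous parts inherit~\eqref{eq:ell} and~\eqref{H1}.

\begin{thm}\label{thm:nospike}
Let $\mu$ be small. Let $u$ and $v$ solve two problems on the same configuration, with the same $F_0$ and $G_0$.
Then $v-u$ has no spikes.
\end{thm}

We call a problem in $\R^n$ \emph{conical} if $q$ is homogeneous, and its operators are positively homogeneous and independent of $x$ on each phase and face.
Translations along the spine preserve each phase and face, so they map solutions of a conical problem to solutions.

\begin{proof}
We prove by induction on $m$ the following statement, for all $\Lambda$ and for $\mu$ below a positive constant depending on $n$, $N$, $\Lambda$, and $m$:
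\[
(D_m)\qquad\text{a difference $v-u$ as above has no spikes at points of order less than $m$.}
\]
The statement $(D_0)$ is empty, and $(D_{\overline N+1})$ is the theorem.

Assume $(D_m)$, and suppose that $h=v-u$ has a spike at a point of order $m$.
We take this point to be the origin, and assume that $u(0)=v(0)=0$.
By Corollary~\ref{cor:away} and $(D_m)$, we have $h\in\oS_m(\Lambda,\mu,2K)$.
By Corollary~\ref{cor:auto}, $0\in J$.
Let $P_\infty$ be the tangent configuration at $0$, and let $V$ be its spine.
By Lemmas~\ref{lem:compact} and~\ref{lem:cone}, $\dim V\le n-2$.

\medskip\noindent\textbf{Step 1: the blow-up.}
Define
\[
H(r)=\med(h,B_r),\qquad W(r)=\sup_{B_r}\,(|u|+|v|),\qquad Q(r)=W(r)/H(r).
\]
Since $h\ge-C|x|$ and $H(r)/r\to\infty$, Proposition~\ref{prop:slow} applies to $h(r\,\cdot)/H(r)$ for all $r$ below some $r_0$. It gives
\[
H(Rr)\le CR^\beta H(r)\qquad\text{for }1\le R\le r_0/r .
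\]
Fix $0<\vep<1-\beta$ no larger than the constant $\vep_0$ that Proposition~\ref{prop:pair} provides for $\Lambda'$.
As $Q\ge1$, the function $r^{-\vep}Q(r)$ tends to infinity as $r\downarrow0$. It is also locally bounded in $(0,r_0]$.
Hence there are $r_k\to0$ such that $r^{-\vep}Q(r)\le2r_k^{-\vep}Q(r_k)$ for $r_k\le r\le r_0$. Set
\[
u_k=\frac{u(r_k\,\cdot)}{W(r_k)},\qquad v_k=\frac{v(r_k\,\cdot)}{W(r_k)},\qquad h_k=\frac{h(r_k\,\cdot)}{H(r_k)} .
\]
For $1\le R\le r_0/r_k$ we then have
\begin{equation}\label{eq:growth}
\sup_{B_R}\,(|u_k|+|v_k|)\le2R^\vep\med(h_k,B_R)\le CR^{\beta+\vep}.
\end{equation}
By Theorem~\ref{thm:harnack}, along a subsequence $u_k\to u_\infty$ and $v_k\to v_\infty$ locally uniformly in $\R^n$. Since $r_k/W(r_k)\to0$,
\begin{equation}\label{eq:nontriv}
u_\infty\le v_\infty,\qquad u_\infty(0)=v_\infty(0)=0,\qquad\sup_{B_1}\,(|u_\infty|+|v_\infty|)=1.
\end{equation}

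We claim that $u_\infty$ and $v_\infty$ solve a conical problem on $P_\infty$, with constants $\Lambda'$ and $\mu'$.
By~\eqref{H2}, the rescaled operators are $F_0(M,r_kx)+o(1)$ and $G_0(\xi,r_kx)+o(1)$.
Cover $\R^n\setminus J_\infty$ by countably many connected neighborhoods as in the definition of regular convergence.
Along a diagonal subsequence, in each neighborhood the number of graphs is eventually constant, and the operators converge off $Z_\infty$ and on each graph.
Each graph lies in a single face, so by~\eqref{H1} these limits are locally independent of $x$.
Lemma~\ref{lem:stack} provides a homogeneous composite law on $Z_\infty\setminus J_\infty$.
The laws from overlapping neighborhoods agree, since they are limits of the same compositions.
Thus the limiting operators are constant on each phase and face.
Spikes are excluded by~\eqref{eq:stable}, and the claim follows.

\medskip\noindent\textbf{Step 2: $v_\infty$ is negative somewhere on $V$.}
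Let $s\ge0$ and $t_k=1+s/Q(r_k)\in[1,1+s]$. Then
\[
h_k+sv_k=\frac{(t_kv-u)(r_k\,\cdot)}{H(r_k)} .
\]
If $v$ solves the problem $\{F,G\}$, then $t_kv$ solves the problem with operators $t_kF(M/t_k,x)$ and $t_kG(\xi/t_k,x)$.
These satisfy~\eqref{H1} and~\eqref{H2} with the constant $t_kK$, and with the same $F_0$ and $G_0$.
By Corollary~\ref{cor:away} and $(D_m)$,
\[
h_k+sv_k\in\oS_m\big(\Lambda,\mu,(2+s)Kr_k/H(r_k)\big).
\]

In the phases, $h_k\ge-o(1)$ satisfies both Pucci inequalities with right-hand side $o(1)$.
By the classical Harnack inequality, a subsequence converges locally uniformly off $Z_\infty$, possibly to $+\infty$.
Let $h_\infty=\rlim h_k\ge0$ along this subsequence. Then $h_k\to h_\infty$ almost everywhere.
It follows that $h_\infty\le1$ on half of $B_1$, and that $\med(h_\infty,B_R)\ge\limsup_k\med(h_k,B_R)$.

All points off $V$ have order less than $m$ in $P_\infty$.
So~\eqref{eq:stable} gives $h_\infty+sv_\infty\in\oS(\Lambda',\mu',0)$ in $\R^n\setminus V$, for every $s\ge0$.

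If $v_\infty\ge0$ on $V$, then~\eqref{eq:growth} and Proposition~\ref{prop:pair} show that $v_\infty\equiv0$.
The Harnack inequality for $-u_\infty$ then gives $u_\infty\equiv0$, contradicting~\eqref{eq:nontriv}.

\medskip\noindent\textbf{Step 3: conical problems.}
Steps 1 and 2 apply to any spike of a difference at a point of order $m$.
We use them to show that, if $u$ and $v$ solve the same conical problem with $\deg q=m$, then $v-u$ has no spikes.

By $(D_m)$, a spike must lie on the spine $V$, and we may assume that it is at $0$.
Choose $C$ and $r$ so that $v-u+C|x|$ attains its minimum over $\overline B_r$ only at $0$.
Let $(x_j,e_j)$ minimize
\[
\Phi_j(x,e)=v(x)-u(x+e)+C|x|+j|e|\qquad\text{over }\overline B_r\times(V\cap\overline B_r).
\]
Then $(x_j,e_j)\to(0,0)$ as $j\to\infty$.
The functions $w_j=v-u(\cdot+e_j)$ belong to $\oS_m(\Lambda,\mu,0)$, converge uniformly to $v-u$, and satisfy $w_j\ge w_j(x_j)-C|x-x_j|$.
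By Lemma~\ref{lem:cons}(a), we can fix a large $j$ such that $w_j$ has a spike at $x_j$. In particular, $x_j\in V$.

For $x\in V$ near $x_j$, the inequality $\Phi_j(x,e_j+x_j-x)\ge\Phi_j(x_j,e_j)$ gives
\[
v(x)\ge v(x_j)-(C+j)|x-x_j| .
\]
Now apply Step~1 at $x_j$ to the pair $u(\cdot+e_j)$ and $v$. The tangent configuration again has spine $V$.
Since $W(r)/r\to\infty$, the last inequality shows that the blow-up of $v$ is nonnegative on $V$. This contradicts Step~2.

\medskip\noindent\textbf{Step 4: conclusion.}
We return to the original spike and to its blow-up $v_\infty$.
For small $\mu$, Step~3 applies with constants $\Lambda'$ and $\mu'$.
Together with Corollary~\ref{cor:away}, it shows that
\[
D_ev_\infty:=v_\infty(\cdot+e)-v_\infty\in S(\Lambda',\mu',0)\quad\text{in }\R^n,\qquad\text{for all }e\in V .
\]
We now iterate the H\"older estimate, as in~\cite[Section 5.3]{CC}. Let $\gamma=\beta+\vep<1$, and suppose that
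\begin{equation}\label{eq:boot}
\sup_{B_R}|D_ev_\infty|\le C|e|^\lambda R^{\gamma-\lambda}\qquad\text{for all }R\ge1\text{ and }e\in V\text{ with }|e|\le R.
\end{equation}
This holds for $\lambda=0$ by~\eqref{eq:growth}.
Let $\lambda<\lambda'\le\lambda+\alpha$ and $\lambda'<1$, where $\alpha$ is the H\"older exponent for $\Lambda'$.
Theorem~\ref{thm:harnack} bounds $D_e^2v_\infty$ in $B_R$ by $C|e|^{\lambda'}R^{\gamma-\lambda'}$.
Using the identity $D_e=\frac12D_{2e}-\frac12D_e^2$ repeatedly, until the increment is comparable to $R$, we obtain~\eqref{eq:boot} with $\lambda'$ in place of $\lambda$.

After finitely many steps we reach $\lambda>\gamma$.
Letting $R\to\infty$ shows that $v_\infty$ is invariant along $V$.
Thus $v_\infty=0$ on $V$, which contradicts Step~2. This proves $(D_{m+1})$.
\end{proof}

\begin{cor}[Uniqueness]\label{cor:unique}
Let $\mu$ be small. The difference of two solutions to the same problem belongs to $S(\Lambda,\mu,0)$.
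In particular, if $\Omega$ is bounded, two solutions in $C(\overline\Omega)$ that agree on $\partial\Omega$ coincide.
\end{cor}

\begin{proof}
Combine Corollary~\ref{cor:away}, Theorem~\ref{thm:nospike}, and Lemma~\ref{lem:cons}(c).
\end{proof}

\section{Existence, stability, and comparison}\label{sec:perron}

We return to a squarefree $p$ and its junction set $\Sigma$.
Throughout, $\mu$ is small, $\Omega$ is admissible, and $\phi\in C(\partial\Omega)$.
We use Perron's method. Lacking explicit barriers, we rely on the growth lemma both at $\partial\Omega$ and at the junctions.

\begin{lem}[Boundary estimate]\label{lem:bdry}
Let $w\in LSC(\overline\Omega)$, extended by $+\infty$ outside $\overline\Omega$.
Suppose that $w$ satisfies the conditions defining $\oS(\Lambda,\mu,K)$ at each point of $\Omega$, and at each point of $\partial\Omega$ where $w<\phi$. Then
\[
w\ge\min\phi-C_\Omega K\qquad\text{and}\qquad w(x)\ge\phi(x_0)-\omega(|x-x_0|)\quad\text{for all }x_0\in\partial\Omega .
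\]
Here $C_\Omega$ depends only on $n$, $N$, $\Lambda$, and $\Omega$. The modulus $\omega$ depends in addition on $K$ and $\phi$.
\end{lem}

\begin{proof}
If $B$ is a ball and $t\le\phi$ on $B\cap\partial\Omega$, then $\min\{w,t\}\in\oS(\Lambda,\mu,K)$ in $B$. This function equals $t$ outside $\overline\Omega$.

First take $t=\min\phi$, and a ball $B$ whose concentric half contains $\overline\Omega$.
After rescaling, Lemma~\ref{lem:growth} gives $\sup(t-w)_+\le(1-c)\sup(t-w)_++CK$, which is the first bound.

Next take $x_0\in\partial\Omega$, $\rho\le1$, and $t=\inf_{B_\rho(x_0)\cap\partial\Omega}\phi$. By admissibility and Lemma~\ref{lem:growth},
\[
\sup_{B_{r/2}(x_0)}(t-w)_+\le(1-c)\sup_{B_r(x_0)}(t-w)_++Kr\qquad\text{for }r\le\rho .
\]
The second bound follows by iteration and the uniform continuity of $\phi$.
\end{proof}

We say that a problem is \emph{locally solvable} if each point of $\Sigma\cap\overline\Omega$ has a neighborhood with the following property: for all balls $B'\Subset B$ inside it, the Dirichlet problem in $B\setminus\overline B'$ has a solution for every continuous datum.

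\begin{prop}\label{prop:perron}
Assume~\eqref{H1} and local solvability.
Then there is a solution $\overline u\in C(\overline\Omega)$ with $\overline u=\phi$ on $\partial\Omega$.
It lies above every subsolution $u\in USC(\overline\Omega)$ with $u\le\phi$ on $\partial\Omega$.
\end{prop}

\begin{proof}
\textbf{Step 1: the largest subsolution.}
Fix a constant $L<\min\phi-C_\Omega K$.
Let $\mathcal A$ consist of all $u\in USC(\overline\Omega)$ with $u\ge L$, and with $u\le\phi$ on $\partial\Omega$, that satisfy the subsolution conditions at each point of $\Omega\cap\{u>L\}$.
This family contains $L$, as well as $\max\{u,L\}$ for each $u$ in the statement.
Its members belong to $\uS(\Lambda,\mu,K)$ in $\Omega$.

Let $\overline u=(\sup\mathcal A)^\star$.
By Lemma~\ref{lem:bdry} applied to $-u$, the function $\overline u$ is bounded and $\overline u\le\phi$ on $\partial\Omega$.
Given $x_0\in\Omega$ with $\overline u(x_0)>L$, choose $u_k\in\mathcal A$ and $x_k\to x_0$ with $u_k(x_k)\to\overline u(x_0)$.
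The subsolution condition at $x_0$ passes to the limit.
In the phases this is standard, and on $\Sigma$ it follows from~\eqref{eq:stable}.
On $\Gamma$ it follows from the proof of Lemma~\ref{lem:stack}, which uses the equations only at points where $u_k$ is close to $\overline u(x_0)$.
Hence $\overline u\in\mathcal A$.

\medskip\noindent\textbf{Step 2: the supersolution property.}
Let $w=\overline u_\star$, extended by $+\infty$.
Let $x_0$ be a point of $\Omega$, or a point of $\partial\Omega$ with $w(x_0)<\phi(x_0)$.
There is no subsolution $\psi\in C(\overline U)$, in a bounded open set $U\ni x_0$, such that
\begin{equation}\label{eq:bump}
\psi(x_0)>w(x_0),\qquad\psi<w\ \text{ on }\partial U,\qquad\psi\le\phi\ \text{ on }U\cap\partial\Omega .
\end{equation}
Otherwise, replacing $\overline u$ by $\max\{\overline u,\psi\}$ in $U\cap\overline\Omega$ would give a larger member of $\mathcal A$.

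Suppose that $x_0\notin\Sigma$ and that the supersolution inequality fails at $x_0$.
Then $w$ is touched strictly from below by a classical strict subsolution. On $\Gamma$, such a function is given by~\eqref{eq:strict} with $l=1$.
Adding a small constant to it produces~\eqref{eq:bump}, which is impossible.

Suppose now that $x_0\in\Sigma$ and that $w$ has a spike there.
We may assume that $x_0=0$, $w(0)=0$, and $w\ge-C|x|$ near $0$, with $C>0$.
Fix a ball $B'\Subset B_1$ whose closure is disjoint from the zero set of the tangent configuration.
For small $t>0$, the function $\min\{w,t\}$ satisfies~\eqref{eq:ineq} near $0$ and off $\Sigma$, by the previous paragraph.
We rescale it as in Corollary~\ref{cor:auto}, along any sequence $r_k\to0$, and apply Lemma~\ref{lem:prop}. This gives
\begin{equation}\label{eq:ball}
r^{-1}\inf_{r\overline B'}w\to\infty\qquad\text{as }r\downarrow0 .
\end{equation}

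For $A>0$ and small $r$, let $\psi$ be a solution in $U=B_r\setminus r\overline B'$, equal to $-2Cr$ on $\partial B_r$ and to $Ar$ on $r\partial B'$.
Lemma~\ref{lem:bdry}, applied to $\pm\psi(r\,\cdot)/r$, gives $-C_1r\le\psi\le(A+C_1)r$, with $C_1$ independent of $A$ and $r$.
The function $\min\{\psi,Ar\}$, extended by $Ar$ in $rB'$, belongs to $\oS(\Lambda,\mu,K)$ in $B_r$.
By Lemma~\ref{lem:growth},
\[
\psi(0)\ge(cA-K-C_1)\,r .
\]
We fix $A$ so that this is positive. By~\eqref{eq:ball}, all the conditions in~\eqref{eq:bump} then hold for small $r$, a contradiction.

\medskip\noindent\textbf{Step 3: continuity.}
By Step~2, Lemma~\ref{lem:bdry} applies to $w$.
Hence $\overline u$ attains the datum $\phi$ continuously, and $\overline u>L$.
So $\overline u$ is a subsolution in $\Omega$, while $\overline u_\star$ is a supersolution.

Let $B\Subset\Omega\setminus Z$ be a ball. Let $\psi_j$ be solutions in $B$ whose continuous boundary data decrease to $\overline u$ on $\partial B$.
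By Lemma~\ref{lem:bulk} and the classical maximum principle, $\psi_j\ge\psi_{j+1}\ge\overline u$.
The limit of the $\psi_j$ is a continuous solution in $B$, by the interior H\"older estimate.
Replacing $\overline u$ by this limit in $B$ gives a member of $\mathcal A$ above $\overline u$, which must equal $\overline u$.
Thus $\overline u$ is continuous off the null set $Z$. By Remark~\ref{rem:ae}, it is continuous everywhere.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:comp} and~\ref{thm:stab}]
Let $u_k$ be as in Theorem~\ref{thm:stab}.
By Theorem~\ref{thm:harnack} and Lemma~\ref{lem:bdry}, these functions are uniformly bounded and equicontinuous in $\overline\Omega$.
Consider any subsequential limit.
Off $\Sigma$, the interfaces converge regularly, with one graph near each point of $\Gamma$. So the limit solves~\eqref{eq:main} there, by Lemma~\ref{lem:stack}.
By Lemma~\ref{lem:compact} and~\eqref{eq:stable}, neither the limit nor its negative has a spike.
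Hence it is a solution with datum $\phi$.
By Corollary~\ref{cor:unique}, this solution is unique and the whole sequence converges.

\medskip

To prove existence, it remains to produce one such sequence.
Let $\chi_k\colon\R^n\to[0,1]$ be Lipschitz, equal to $0$ near $\Sigma$, and equal to $1$ outside the $1/k$-neighborhood of $\Sigma$. Take $p_k=p$ and
\[
F_k=\chi_kF+(1-\chi_k)\tr M,\qquad G_k=\chi_kG+(1-\chi_k)(a-b).
\]
These operators satisfy the hypotheses of Theorem~\ref{thm:stab}, as well as~\eqref{H1} with a constant depending on $k$.
The problems are locally solvable, since harmonic functions solve them near $\Sigma$.
Proposition~\ref{prop:perron} provides the solutions $u_k$.
This proves existence, uniqueness, and Theorem~\ref{thm:stab}.
The statement on differentiability is Lemma~\ref{lem:diff}, whose proof applies at every point of $\Gamma$.

\medskip

Finally, let $u$ and $v$ be a subsolution and a supersolution with $u\le v$ on $\partial\Omega$.
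Since $u$ is upper and $v$ is lower semicontinuous, there is a continuous $\phi$ with $u\le\phi\le v$ on $\partial\Omega$.
We now have existence in all admissible domains, so the original problem is locally solvable.
By Proposition~\ref{prop:perron}, $u$ lies below a solution with datum $\phi$.
The same proposition, for the operators $-F(-M,x)$ and $-G(-\xi,x)$, shows that $v$ lies above a solution with datum $\phi$.
These two solutions coincide, and therefore $u\le v$.
\end{proof}

\end{document}
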